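# One shuffle and a third moment: a short proof of the quadratic kernel for Betweenness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutin, Kim, Mnich and Yeo proved that Betweenness, parameterized above its tight lower bound, has a kernel of quadratic size. We give a self-contained proof of about one page. A single shuffle turns the objective into a cubic polynomial whose top coefficients can be read off directly. A trace inequality then bounds the maximum of this polynomial from below. The proof needs no computer calculation, hypercontractive inequality or Efron–Stein decomposition.

## 1. Introduction

A *betweenness constraint* $(b,\{a,c\})$ involves three distinct variables from a finite set $V$. A linear ordering of $V$ satisfies it if $b$ lies between $a$ and $c$. An instance consists of $m$ constraints, with repetitions allowed. Write $\operatorname{sat}(\alpha)$ for the number of constraints satisfied by an ordering $\alpha$, and $\mathrm{OPT}=\max_\alpha \operatorname{sat}(\alpha)$.

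A uniformly random ordering satisfies $m/3$ constraints in expectation. The problem *Betweenness Above Tight Lower Bound* (BATLB) asks whether $\mathrm{OPT}\ge m/3+\kappa$, where the integer $\kappa\ge0$ is the parameter. A *kernel* is an equivalent instance, computed in polynomial time, whose size and parameter are bounded in terms of $\kappa$. As in [7], size counts variables and constraints.

The three possible constraints on a 3-element set form a *complete triple*. An instance is *irreducible* if it contains no complete triple.

**Theorem 1.** *Every irreducible instance with $m$ constraints satisfies*
$$\mathrm{OPT}\ \ge\ \frac m3+\frac{\sqrt m}{200}.$$
*Consequently, BATLB has a kernel of size $O(\kappa^2)$, with at most $40000\,\kappa^2$ constraints.*

### Previous proofs

The quadratic kernel is due to Gutin, Kim, Mnich and Yeo [7], who answered a question of Chor. I know of two approaches to it.

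1. **Four buckets.** The original proof [7] places the variables in four random buckets and obtains a polynomial of degree six. It bounds the variance by an inclusion–exclusion over eight types of pairs of constraints, whose covariances are calculated by computer. It then applies Bonami's hypercontractive inequality [3] and a fourth-moment lemma of Alon et al. [1]. The resulting bound is about $1.5\cdot10^8\kappa^2$ constraints. This proof is extended to repeated constraints in [6] and is the one presented in the survey [8].

2. **Efron–Stein decomposition.** Makarychev, Makarychev and Zhou [10] gave a computer-free proof that covers ordering constraints of every fixed arity. They decompose the objective over $[-1,1]^V$ and bound the moments of its components by compactness. They then prove a new Bonami-type inequality for the decomposition and apply the same fourth-moment lemma. For Betweenness, explicit integrals could replace the compactness arguments, but the Bonami-type inequality would still be used.

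Kim and Williams [9] reduce the problem to $O(\kappa)$ variables. That statement alone bounds the number of distinct constraints only by $O(\kappa^3)$.

### What is new

The contribution is the proof, which also improves the constant. The reduction rule is that of [7]. Both earlier approaches need a variance bound and a fourth-moment bound, and we simplify each of these steps.

- **The variance bound becomes the reading of one coefficient.** We fix an ordering and move a subset of the variables to the front. The objective becomes a cubic polynomial in which each 3-set has its own monomial. No interactions between different 3-sets need to be computed.
- **The fourth moment is not needed.** The third moment suffices, and it equals the trace of the cube of a symmetric matrix.

Sections 2 and 3 contain the whole proof and rely on no cited result. Section 4 credits the ingredients and gives two optional complements.

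## 2. A polynomial exceeds its mean

Let $x$ be uniform in $\{-1,1\}^V$, and write $x_S=\prod_{v\in S}x_v$. We use only that $x_v^2=1$ and that $\mathbb E\,x_S=0$ for $S\neq\emptyset$.

**Lemma 2.** *Let $f(x)=\sum_{S\subseteq V}\hat f(S)\,x_S$ be a real polynomial of degree at most $d$. Put $\sigma=\big(\sum_{S\ne\emptyset}\hat f(S)^2\big)^{1/2}$ and $K=2^{3d/2}$. Then*
$$\max_x f(x)\ \ge\ \mathbb E f+\frac{\sigma}{K+1/K}.$$
*In particular, $\max f\ge \mathbb Ef+\sigma/23$ when $d=3$.*

*Proof.* We may assume that $\sigma>0$ and, after subtracting a constant, that $\mathbb Ef=\hat f(\emptyset)=0$. Then $\mathbb Ef^2=\sigma^2$.

Define a real symmetric matrix $M$, indexed by the subsets of $V$, by
$$M_{A,B}=\begin{cases}\hat f(A\cup B)&\text{if }A\cap B=\emptyset,\\ 0&\text{otherwise.}\end{cases}$$
A set $S$ splits into an ordered pair of disjoint sets in $2^{|S|}$ ways, so
$$\operatorname{tr}M^2=\sum_S2^{|S|}\hat f(S)^2\le2^d\sigma^2 .$$

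The expectation $\mathbb E[x_Rx_Sx_T]$ is $1$ if every variable lies in none or exactly two of $R,S,T$, and is $0$ otherwise. The first case holds exactly when $(R,S,T)=(A\cup B,\,B\cup C,\,C\cup A)$ for pairwise disjoint sets $A,B,C$, which are then unique. Hence
$$\mathbb Ef^3=\sum_{A,B,C}M_{A,B}M_{B,C}M_{C,A}=\operatorname{tr}M^3 .$$
The eigenvalues $\lambda_i$ of $M$ are real, so
$$|\mathbb Ef^3|=\Big|\sum_i\lambda_i^3\Big|\le\Big(\sum_i\lambda_i^2\Big)^{3/2}\le K\sigma^3 .$$

Finally, let $\mu=\max f$. Since $\mu-f\ge0$,
$$0\le\mathbb E\big[(\mu-f)(f+K\sigma)^2\big]=\mu(1+K^2)\sigma^2-2K\sigma^3-\mathbb Ef^3\le\mu(1+K^2)\sigma^2-K\sigma^3 .$$
Thus $\mu\ge\sigma/(K+1/K)$. For $d=3$ we have $K+1/K=513/\sqrt{512}<23$. $\square$

## 3. Proof of Theorem 1

**Shuffle.** Fix an ordering $\pi$ of $V$. For $x\in\{-1,1\}^V$, let $\pi_x$ list first the variables with $x_v=-1$ and then those with $x_v=1$, keeping the order of $\pi$ within each group. Put $f_\pi(x)=\operatorname{sat}(\pi_x)$.

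Consider a 3-set $T=\{a,b,c\}$, named so that $a<b<c$ in $\pi$. In $\pi_x$:

- $a$ is the middle element of $T$ if and only if exactly one of $b,c$ overtakes it, that is, $x_a=1$ and $x_b\ne x_c$;
- $c$ is the middle element of $T$ if and only if it overtakes exactly one of $a,b$, that is, $x_c=-1$ and $x_a\ne x_b$.

The indicators of the three possible middle elements are therefore
$$I_a=\frac{(1+x_a)(1-x_bx_c)}4,\qquad I_c=\frac{(1-x_c)(1-x_ax_b)}4,\qquad I_b=1-I_a-I_c .$$
So $f_\pi$ has degree at most three. The coefficients of $x_ax_bx_c$ in $I_a,I_b,I_c$ are $-\frac14,\,0,\,\frac14$, and constraints on other 3-sets cannot contribute to this monomial. If $w_T(v)$ denotes the number of constraints on $T$ that require $v$ to be in the middle, then
$$\hat f_\pi(T)=\frac{w_T(c)-w_T(a)}4. \tag{1}$$

Let $y_\pi$ be the vector with entries $|\hat f_\pi(T)|$, indexed by the 3-sets $T$. Its Euclidean norm is at most the quantity $\sigma$ of Lemma 2, so
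$$\mathrm{OPT}\ \ge\ \max_xf_\pi(x)\ \ge\ \mathbb E_xf_\pi(x)+\frac{\|y_\pi\|}{23}. \tag{2}$$

**Average.** Now choose $\pi$ uniformly at random, independently of $x$. The distribution of $\pi_x$ is invariant under renaming the variables, so it is uniform. Hence $\mathbb E_\pi\mathbb E_xf_\pi(x)=m/3$.

By irreducibility, the three values of $w_T$ are $0,p_T,q_T$ for some integers $0\le p_T\le q_T$. The first and last elements of $T$ in $\pi$ form a uniformly random pair from $T$. Thus (1) gives
$$\mathbb E_\pi|\hat f_\pi(T)|=\frac14\cdot\frac{p_T+q_T+(q_T-p_T)}3=\frac{q_T}6 .$$
Also $m=\sum_T(p_T+q_T)\le2\sum_Tq_T^2$. By the triangle inequality,
$$\mathbb E_\pi\|y_\pi\|\ \ge\ \|\mathbb E_\pi y_\pi\|=\frac16\Big(\sum_Tq_T^2\Big)^{1/2}\ \ge\ \frac16\sqrt{\frac m2}.$$
Averaging (2) over $\pi$ yields
$$\mathrm{OPT}\ \ge\ \frac m3+\frac{\sqrt m}{138\sqrt2}\ \ge\ \frac m3+\frac{\sqrt m}{200}.$$

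**The kernel.** Every ordering satisfies exactly one constraint of a complete triple, so deleting a complete triple preserves $\mathrm{OPT}-m/3$. Given any instance, delete complete triples until none remains, and then delete unused variables. This takes polynomial time.

If at least $40000\kappa^2$ constraints remain, the bound just proved shows that the answer is yes. In that case, output the empty instance with parameter $0$. Otherwise output the remaining instance with parameter $\kappa$. It has fewer than $40000\kappa^2$ constraints and at most three times as many variables. $\square$

## 4. Remarks and complements

Nothing in this section is needed for Theorem 1.

### Sources of the ingredients

The strategy of turning a large variance into a large maximum is that of [1, 7]. Bounding the variance by counting nonzero orthogonal components appears in [1, 10].

The map $\pi\mapsto\pi_x$ is the classical inverse riffle shuffle [2]. Y. Makarychev [11] uses it as a rounding step in approximation algorithms for ordering problems.

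The statement of Lemma 2, with denominator $2\cdot3^d$, follows from hypercontractivity and the fourth-moment lemma of [1]. Our direct proof combines three familiar devices:

- expanding a moment as a sum over set systems, as Friedgut and Rödl [5] do for the fourth moment;
- the trace inequality used to count triangles (see [4]);
- the skewness bound for a random variable bounded on one side (see, for example, [12]).

### Why two buckets now suffice

The authors of [7] point out that their proof fails with two buckets. They average over the orders within the buckets at the outset, which amounts to studying the polynomial $\mathbb E_\pi f_\pi$. Reversing $\pi$ changes the sign of (1), so this average erases every cubic coefficient. We take absolute values first and average afterwards.

### The square root is optimal

Let $n\ge2$ be even. Take variables $z,u_1,\dots,u_n$ and signs $\varepsilon_1,\dots,\varepsilon_n\in\{-1,1\}$ with sum zero. For each $i<j$, include the constraint $(z,\{u_i,u_j\})$ if $\varepsilon_i=\varepsilon_j$. Otherwise include the other two constraints on $\{z,u_i,u_j\}$. This instance is irreducible and has $m=\binom n2+n^2/4\ge n^2/2$ constraints.

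Given an ordering $\alpha$, let $s_i=\pm1$ record the side of $z$ on which $u_i$ lies. Then
$$\operatorname{sat}(\alpha)-\frac m3=\sum_{i<j}\varepsilon_i\varepsilon_j\Big(\frac16-\frac{s_is_j}2\Big)=\frac n6-\frac14\Big(\sum_i\varepsilon_is_i\Big)^2\le\frac n6<\frac{\sqrt m}4 .$$
So the inequality in Theorem 1 is tight up to the constant.

### Every fixed arity

The simplification does not depend on special features of Betweenness. The same argument recovers the result of [10] that an ordering objective of arity $r$ either exceeds its average by at least $\kappa$ or depends on only $O_r(\kappa^2)$ variables.

**Proposition 3.** *Fix $r$. Let $F=\sum_{S\in\mathcal S}F_S$, where $\mathcal S$ is a family of nonempty sets of at most $r$ variables, and each $F_S$ is an integer-valued function of the relative order of $S$, given as a table. In polynomial time one can rewrite $F$ in the same form, up to an additive constant, so that*
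$$|\mathcal S|=O_r\big((\max F-\mathbb EF)^2\big).$$
*Here the expectation is over a uniformly random ordering.*

*Proof.* A *layout* $L$ is an ordering of the $2|V|$ symbols $v^-,v^+$ for $v\in V$. Let $L_x$ be the ordering of $V$ obtained by keeping, for each $v$, the copy with sign $x_v$. The integer
$$D_S(L)=\sum_{x\in\{-1,1\}^S}x_S\,F_S(L_x)$$
depends only on the order of the $2|S|$ copies of elements of $S$.

Suppose that $D_S$ vanishes identically. Given an ordering $\alpha$, let $L$ list all the $v^-$ in a fixed order, followed by all the $v^+$ in the order $\alpha$. The all-ones term of $D_S(L)$ is $F_S(\alpha)$. Every other term depends only on how $\alpha$ orders the proper subset $\{v\in S:x_v=1\}$. So the identity $D_S=0$ expresses $F_S$ as a sum of integer-valued functions of the orders of proper subsets of $S$. Replace $F_S$ by these functions, merge functions on equal sets, and discard constants.

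Process the sets in this way in decreasing order of size. This takes polynomial time, and afterwards $D_S\not\equiv0$ for every $S\in\mathcal S$.

Let $t\ge2^{-r}|\mathcal S|$ be the number of inclusion-maximal sets in $\mathcal S$. The polynomial $x\mapsto F(L_x)$ has degree at most $r$, and for a maximal set $S$ its coefficient of $x_S$ is $2^{-|S|}D_S(L)$. When $L$ is uniformly random, this coefficient has expected absolute value at least $2^{-r}/(2r)!$, and $L_x$ is a uniformly random ordering. Applying Lemma 2 and averaging as in Section 3 gives
$$\max F-\mathbb EF\ \ge\ \frac{\sqrt t}{(K+1/K)\,2^r\,(2r)!},\qquad K=2^{3r/2}. \qquad\square$$
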